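\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\newcommand{\T}{\mathcal{T}}
\newcommand{\sm}{\setminus}

\title{A short proof that covering hypergraphs are eulerian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A {\em covering $k$-hypergraph} is a non-empty $k$-uniform hypergraph whose edges cover all $(k-1)$-sets of vertices. \v{S}ajna and Wagner proved that, for $k\ge 3$, such a hypergraph has an Euler tour exactly when it has more than one edge. We give a short, elementary proof of their theorem. It builds the tour directly, by a greedy choice followed by a parity orientation of an auxiliary graph, and uses neither Euler families nor factor theory.
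\end{abstract}

\section{Introduction}

A connected graph can be traversed by a closed walk using each edge once if and only if all of its degrees are even \cite{HW}. No comparable test is expected for hypergraphs, since Lonc and Naroski \cite{LN} showed that recognizing the 3-uniform hypergraphs with such a walk, called an {\em Euler tour}, is NP-complete. It is therefore natural to look for classes in which a tour always exists.

Several such classes come from design theory. Dewar and Stevens \cite{DS} found Euler tours in cyclic Steiner triple systems, and Horan and Hurlbert \cite{HH1,HH2} constructed Steiner triple and quadruple systems that have them. Bahmanian and \v{S}ajna \cite{BS} studied the weaker notion of an {\em Euler family}, in which the edges may be shared out among several closed trails. By merging the trails of an Euler family, \v{S}ajna and Wagner settled first the case of triple systems \cite{SW1}, and then that of all {\em covering $k$-hypergraphs}: the non-empty $k$-uniform hypergraphs in which each set of $k-1$ vertices is contained in some edge.

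\begin{thm}\label{thm:main}{\rm \cite{SW2}}
For every $k\ge 3$, a covering $k$-hypergraph has an Euler tour if and only if it has more than one edge.
\end{thm}

The difficulty lies in the case $k=3$. The proof in \cite{SW2} takes an Euler family from \cite{BS} and reduces it to at most two closed trails. It then joins these by a long case analysis of interchanging cycles, carried out separately for orders up to six and from seven on. More recently, Bahmanian and Shan \cite{BSh} used factor theory and discharging to find spanning Euler tours in many hypergraphs, but in the 3-uniform case their theorem requires every pair of vertices to lie in at least three edges.

In this paper we prove Theorem~\ref{thm:main} without merging any trails. We fix a set $W$ of two or four vertices and select a pair of vertices from each edge. The edges that miss $W$ are treated greedily. The edges that meet $W$ then make all degrees outside $W$ even and attach everything to $W$, while a few reserved edges take care of $W$ itself. The only results we assume are Euler's theorem for graphs and the classification of Steiner triple systems on at most nine points.

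Some of the ingredients are familiar. The reduction to $k=3$ is the induction of \cite{SW2}, performed in one step, and Lemma~\ref{lem:orient} is a standard fact on orientations (see \cite{FK} for background). Our treatment of $W$ follows Jaeger's idea \cite{J} of using one spanning tree for connectivity and another for parity, which also underlies Catlin's collapsible graphs \cite{C}. Related devices for hypergraphs are the spanning trees of \cite{BSh}, and a lemma of Ozeki and Zhang \cite{OZ} on identifying two vertices that share three edges.

Section~\ref{sec:main} reduces Theorem~\ref{thm:main} to two statements about 3-uniform hypergraphs. Both are deduced in Section~\ref{sec:three} from a single tool, Lemma~\ref{lem:link}.

\section{Preliminaries}

A {\em hypergraph} $H=(V,E)$ consists of a finite non-empty set $V$ of vertices and a finite multiset $E$ of subsets of $V$, called edges. Its {\em order} is $|V|$. It is {\em non-empty} if it has an edge, {\em simple} if no edge is repeated, and {\em $k$-uniform} if all edges have size $k$. We abbreviate $\{x,y\}$ to $xy$ and $\{x,y,z\}$ to $xyz$. An {\em Euler tour} of $H$ is a sequence $v_0e_1v_1\ldots e_mv_m$, with $m\ge 2$ and $v_m=v_0$, that lists each edge once and in which $v_{i-1}$ and $v_i$ are distinct vertices of $e_i$ for all $i$. The $v_i$ are its {\em anchors}. A non-empty hypergraph with an Euler tour is {\em eulerian}.

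Graphs may have loops and parallel edges, which form cycles of length one and two, respectively. A loop adds 2 to the degree of its vertex and, when oriented, 1 to the in-degree. A vertex is {\em even} or {\em odd} according to its degree, and a connected component is {\em non-trivial} if it has an edge. Recall that every component has an even number of odd vertices.

A {\em selection} of $H$ is a graph on $V$ obtained by replacing each edge $e$ of $H$ with a pair of distinct vertices of $e$. The next observation appears in \cite{BS} in the language of incidence graphs.

\begin{lem}\label{lem:selection}
If $H$ has a selection with no odd vertices and exactly one non-trivial component, then $H$ is eulerian.
\end{lem}

\begin{proof}
The non-trivial component has an Euler tour \cite{HW}. Replace each of its edges with the edge of $H$ from which it was selected.
\end{proof}

A {\em Steiner triple system} is a 3-uniform hypergraph in which each pair of vertices is contained in exactly one edge. It is classical that its order is congruent to 1 or 3 modulo 6, and that the systems of orders 7 and 9 are unique up to isomorphism; see \cite{CR}.

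\section{Proof of the main result}\label{sec:main}

We begin with the case $k=3$.

\begin{thm}\label{thm:three}
Every covering 3-hypergraph $H$ with more than one edge is eulerian.
\end{thm}

\begin{proof}
Adding a copy $e'$ of an edge $e=abc$ to an eulerian hypergraph keeps it eulerian: if the tour contains $a\,e\,b$, replace this with $a\,e\,c\,e'\,b$. Two copies of $abc$ form the tour $a\,e\,b\,e'\,a$, so the theorem holds for order 3. For larger orders, the same remark lets us assume that $H$ is simple. If some pair of vertices lies in two edges, apply Lemma~\ref{lem:double}. Otherwise $H$ is a Steiner triple system, and Lemma~\ref{lem:steiner} applies.
\end{proof}

The general case now follows.

\begin{customthm}{\ref{thm:main}}
For every $k\ge 3$, a covering $k$-hypergraph has an Euler tour if and only if it has more than one edge.
\end{customthm}

\begin{proof}
An Euler tour uses at least two edges. Conversely, let $H=(V,E)$ be a covering $k$-hypergraph with $|E|\ge2$, and fix a set $S$ of $k-3$ vertices. Shrink each edge $e$ to a 3-subset of $e\sm S$. For distinct $x,y\in V\sm S$, some edge $e$ contains $S\cup\{x,y\}$; it shrinks to $e\sm S$, which contains $x$ and $y$. We thus obtain a covering 3-hypergraph on $V\sm S$ with $|E|$ edges. It has an Euler tour by Theorem~\ref{thm:three}, and restoring the edges gives an Euler tour of $H$.
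\end{proof}

\section{Covering 3-hypergraphs}\label{sec:three}

\subsection{The tools}

Fix a set $W\subseteq V$, and write $X=V\sm W$. Let $G$ be a loopless graph on $V$. A component of $G$ is {\em stray} if it is non-trivial, is disjoint from $W$, and has no odd vertex. A pair $xy$ is {\em safe} for $G$ if, after we add a new edge $xy$ to $G$, the component containing that edge is not stray. Adding a safe pair creates no stray component. Clearly, a pair is safe if it contains a vertex of $W$ or an even vertex of $G$.

\begin{lem}\label{lem:safe}
If $x,y,z$ are distinct vertices, then at least one of $xy$ and $xz$ is safe for $G$.
\end{lem}

\begin{proof}
Suppose $xy$ is not safe. Then $x$ is odd in $G$, and its component in $G$ has no odd vertex outside $\{x,y\}$. The odd vertices of this component are therefore exactly $x$ and $y$. The same cannot be true of $x$ and $z$.
\end{proof}

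In particular, we can select pairs from any list of triples, one at a time, without creating a stray component.

\begin{lem}\label{lem:orient}
Let $K$ be a connected graph, and let $p(y)$ be an integer for each $y\in V(K)$. If $|E(K)|+\sum_y p(y)$ is even, then $K$ has an orientation in which every vertex $y$ has in-degree congruent to $p(y)$ modulo 2.
\end{lem}

\begin{proof}
Orient $K$ arbitrarily. The in-degrees sum to $|E(K)|$, so an even number of vertices have the wrong parity. Reversing all edges of an undirected path between two such vertices corrects both and changes no other parity. Repeat until none is left.
\end{proof}

Now let $\T$ be a multiset of triples, each meeting both $W$ and $X$. Its {\em link graph} $L$ has vertex set $X$ and, for each $e\in\T$, an edge whose ends are the vertices of $e\sm W$. This edge, which we also call $e$, is a loop if $|e\sm W|=1$. Note that
\begin{equation}\label{eq:degree}
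\deg_L(y)=\sum_{e\in\T:\ y\in e}|e\cap W| \qquad\text{for all } y\in X.
\end{equation}
A component $K$ of $L$ is {\em balanced} if $|E(K)|+\sum_{y\in V(K)}\deg_G(y)$ is even.

\begin{lem}\label{lem:link}
Assume that $G$ has no stray component, and that each component of $L$ is balanced or contains a cycle. Then we can add to $G$ one pair from each triple of $\T$ so that, in the resulting graph $G^*$, every vertex of $X$ is even and every non-trivial component meets $W$.

Moreover, if one non-loop edge $g$ of $L$ is specified in advance, then we may require the pair selected from $g$ to meet $W$.
\end{lem}

\begin{proof}
{\sc Step 1.} Take the unbalanced components $K$ of $L$ in turn, and choose a cycle $C$ in each. We delete an edge $e\ne g$ of $C$ from $L$, and add a pair from the triple $e$ to the current graph, as follows.
\begin{itemize}
\item If $C$ is a loop $e$, add the safe pair $e\cap W$.
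\item If $C$ has length two, let $e$ be an edge of $C$ other than $g$, and add $e\sm W$.
\item Otherwise, $C$ has two consecutive edges $xy$ and $xz$, both other than $g$, and $y\ne z$. By Lemma~\ref{lem:safe}, one of these pairs is safe. Let $e$ be that edge, and add $e\sm W$.
\end{itemize}
In each case $K$ remains connected and loses one edge, while the degree sum over $V(K)$ in the current graph grows by 0 or 2. Hence $K$ becomes balanced, and the other components of $L$ are unaffected.

{\sc Step 2.} By Lemma~\ref{lem:orient}, we can orient what remains of $L$ so that the in-degree of each $y\in X$ has the same parity as its degree in the current graph. For each remaining edge $e$, add a pair joining the head of $e$ to a vertex of $e\cap W$. These pairs are safe, they include the pair selected from $g$, and they make every vertex of $X$ even. Call the result $G^*$.

Suppose $G^*$ has a non-trivial component $D$ disjoint from $W$. Then $D$ is stray, so it is not a component of $G$, and the last of its edges to be added, say $xy$, was not safe at the time. Thus $xy$ came from a cycle of length two in Step 1. But in Step 2, the other edge of that cycle supplied a pair joining $x$ or $y$ to $W$, a contradiction.
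\end{proof}

\subsection{Case of a pair in two edges}

\begin{lem}\label{lem:double}
Let $H$ be a simple covering 3-hypergraph in which some pair of vertices lies in two edges. Then $H$ is eulerian.
\end{lem}

\begin{proof}
Let $uvw$ and $uvx$ be edges with $w\ne x$, and put $W=\{u,v\}$. Let $\T$ consist of all other edges of $H$ that meet $W$, together with one additional triple $g=uwx$, which will stand in for $uvw$ and $uvx$. In the link graph $L$, the edge $g$ joins $w$ to $x$. Every other vertex $y\in X$ has degree at least 2 by (\ref{eq:degree}), because $\T$ covers both $uy$ and $vy$. A component of $L$ without a cycle is therefore a tree whose leaves are the adjacent vertices $w$ and $x$; that is, it consists of $g$ alone.

Starting with the edgeless graph on $V$, build $G$ by selecting a safe pair from each edge of $H$ that misses $W$. We claim that this can be done so that Lemma~\ref{lem:link} applies. Let $f=wxt$ be an edge of $H$ containing $w$ and $x$. If $t\in W$, then $f$ and $g$ are parallel in $L$, so every component of $L$ contains a cycle. If $t\notin W$, treat $f$ last. When its turn comes, select $wx$ if exactly one of $w$ and $x$ is odd, and otherwise select a safe pair from among $tw$ and $tx$. Either way the pair is safe, and exactly one of $w$ and $x$ is odd in $G$. So if $g$ alone forms a component of $L$, then that component is balanced. This proves the claim.

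Lemma~\ref{lem:link} now gives a graph $G^*$ in which the pair selected from $g$ is $uw$ or $ux$; by symmetry, say $uw$. Regard this pair as selected from $uvw$, and add the pair $uv$ from $uvx$. The result is a selection of $H$ with exactly one non-trivial component, and its only possible odd vertices are $u$ and $v$. If they are odd, replace the pair $uw$ selected from $uvw$ with $vw$. This makes both even, and the edge $uv$ keeps the component connected. Now apply Lemma~\ref{lem:selection}.
\end{proof}

\subsection{Case of Steiner triple systems}

\begin{lem}\label{lem:steiner}
Every Steiner triple system $H$ of order $n\ge4$ is eulerian.
\end{lem}

\begin{proof}
If $n\le 9$, then $n\in\{7,9\}$. The system of order 7 has edges $\{i,i+1,i+3\}$ for $i\in\mathbb{Z}_7$, and an Euler tour with anchors $0,1,\ldots,6,0$. The system of order 9 has edges
$$123,\ 249,\ 456,\ 159,\ 369,\ 348,\ 147,\ 357,\ 258,\ 267,\ 789,\ 168,$$
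which are traversed in this order by the tour with anchors $1,2,4,5,9,3,4,7,5,2,7,8,1$.

Let $n\ge10$, and write $x\circ y$ for the third vertex of the edge containing $x$ and $y$. Choose three vertices $a,b,c$ that do not form an edge, and a vertex $d$ different from
$$a,\quad b,\quad c,\quad a\circ b,\quad a\circ c,\quad b\circ c,\quad a\circ(b\circ c),\quad b\circ(a\circ c),\quad c\circ(a\circ b).$$
Put $W=\{a,b,c,d\}$. No edge is contained in $W$, so the six pairs of $W$ lie in six distinct edges, which we call {\em reserved}. No vertex of $X$ lies in two reserved edges. Indeed, two such edges would come from disjoint pairs, say $ad$ and $bc$, and $a\circ d=b\circ c$ would give $d=a\circ(b\circ c)$.

Let $\T$ be the set of unreserved edges that meet $W$. For each $y\in X$, at least two of the pairs $ya,yb,yc,yd$ are covered by $\T$. By (\ref{eq:degree}), the link graph has minimum degree at least 2, so each of its components contains a cycle.

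Let $p=c\circ a$, $q=a\circ d$, and $r=d\circ b$. From the six reserved edges, select the pairs
$$ab,\quad bc,\quad cd,\quad pc,\quad qa,\quad rd,$$
all of which meet $W$. Next select a safe pair from each edge that misses $W$, and then apply Lemma~\ref{lem:link}. We obtain a selection of $H$ in which every vertex of $X$ is even. It has exactly one non-trivial component, since the pairs $ab,bc,cd$ connect $W$.

Finally, if $c$ is odd, replace $pc$ with $pa$; then, if $a$ is odd, replace $qa$ with $qd$; then, if $d$ is odd, replace $rd$ with $rb$. Each new pair lies in the same reserved edge as the old one. The degrees in $X$ do not change, and the pairs $ab,bc,cd$ keep the component connected. All vertices other than $b$ are now even, and hence so is $b$. By Lemma~\ref{lem:selection}, $H$ is eulerian.
\end{proof}

\end{document}
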